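\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}

\newcommand{\Sx}{\hat{\Sigma}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CN}{\mathbb{C}\mathcal{N}}
\newcommand{\Circ}{\operatorname{Circulant}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Multi-Reference Factor Analysis: a short proof of low-rank recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the recovery of a covariance matrix from cyclically shifted copies of a Gaussian signal of length $L$. Landa and Shkolnisky proved that the power spectrum and the trispectrum determine the covariance up to a shift, provided that its rank $r$ is below $\sqrt{L}$ and a technical condition holds. We give a one-page proof of their theorem. Its main observation is that certain products of Fourier coefficients of the signal are confined to subspaces of dimension at most $r^2$, and that any signal with the same trispectrum obeys the same constraints. The argument covers $r=1$ and $r>1$ together, and does not use the power spectrum. We then show that the technical condition holds for almost every covariance of rank $r<\sqrt{L}$, that this range is sharp for infinitely many $L$, and that the proof yields a consistent polynomial-time estimator.
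\end{abstract}

\section{Introduction}
Principal Components Analysis finds low-dimensional structure in a collection of signals through the leading eigenvectors of their covariance matrix. If each signal is translated by an unknown amount before it is recorded, the covariance of the recordings is an average of translated copies of the true one, and its rank is usually large. Undoing the translations is not an option when the signals differ from one another or the noise is strong. One can instead work with statistics that translations leave unchanged. Landa and Shkolnisky~\cite{LS} showed that such statistics can determine a low-rank covariance matrix, and the purpose of this paper is to give a simpler proof of their result.

\subsection{The setting}
Let $L\geq 2$. All indices of signals are taken in $\Z_L$. In the model of \textit{Multi-Reference Factor Analysis} (MRFA) one observes independent copies of
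\begin{equation}
y=R_s\{x\}+\eta,\qquad x=\sum_{p=1}^r a_pv_p,\qquad R_s\{x\}[k]=x[k-s]. \label{eq:model}
\end{equation}
Here $v_1,\ldots,v_r\in\C^L$ are orthonormal, $a_p\sim\CN(0,\lambda_p)$ with $\lambda_p>0$, and $\eta\sim\CN(0,\sigma^2I_L)$ with known $\sigma$. The shift $s$ has an arbitrary distribution, and $a_1,\ldots,a_r,\eta,s$ are independent. For a Hermitian positive semidefinite (PSD) matrix $X$, possibly singular, $\CN(0,X)$ is the law of $X^{1/2}g$, where $g$ has independent standard circularly-symmetric complex normal entries.

Let $f_s[k]=e^{-\imath 2\pi sk/L}$, let $F[s,k]=f_s[k]/\sqrt{L}$, and write $\hat{x}=Fx$, and likewise for other vectors. The unknown is $\Sigma_x=\E[xx^*]$, or equivalently
\[
\Sx:=F\Sigma_xF^*=\sum_{p=1}^r\lambda_p\hat{v}_p\hat{v}_p^*.
\]
Shifting $x$ by $s$ multiplies $\hat{x}$ entrywise by $f_s$. Hence the most one can identify is the set
\[
\Omega(\Sx)=\{\Sx\odot f_sf_s^*:\ s\in\Z_L\},
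\]
where $\odot$ denotes the entrywise product.

\subsection{Related work}
When $x$ is a fixed vector, \eqref{eq:model} is the model of multi-reference alignment, where third-order invariants suffice for generic signals~\cite{BBMZS,PWBRS}. In MRFA the odd moments vanish. Aizenbud, Landa and Shkolnisky~\cite{ALS} solved the case $r=1$ with fourth-order invariants. They formed vectors of \textit{stride products} $\hat{y}[k]\overline{\hat{y}[k+m]}$, and observed that without noise each such vector stays on a fixed line. We use the same vectors, with the line replaced by a subspace. Detecting the polynomial equations satisfied by data through a matrix of moments is also the starting point of Generalized PCA~\cite{VMS}.

The theorem for general $r$ is Theorem~5 of~\cite{LS} (we use the numbering of the arXiv version), and the proof there is the only earlier one known to us. It first shows that the moments determine each cyclic diagonal of $\Sx$ up to a phase. For $r>1$, it then builds an $L^2\times L^2$ block matrix, proves that this matrix is PSD by permuting it into a Kronecker product, and factors it. The diagonal blocks are controlled by the Schur product theorem and a rank inequality for Hadamard products. This leads to a linear system, from which the phases are computed and matched with $\Omega(\Sx)$ by a counting argument. The case $r=1$ has a separate proof, based on Sylvester's law of inertia and the spectrum of a circulant matrix.

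\subsection{Our contributions and main results}

\subsubsection{A short proof of identifiability}
We prove the theorem of~\cite{LS} under its original hypotheses, and from the trispectrum alone (Theorem~\ref{thm:main}). Two ingredients are retained from~\cite{LS}. The first is the reduction to one phase per diagonal (Lemma~\ref{lem:phases}), which we prove from the same entries of the trispectrum, with a symmetry argument in place of the recursions. The second is the linear system for consecutive phase differences, in terms of which the hypothesis is stated.

The rest of the argument is replaced by Lemma~\ref{lem:subspaces}. A linear combination of stride products vanishes almost surely exactly when its second moment is zero, and that moment can be read from the trispectrum. So any candidate signal inherits the linear relations among the stride products of the true one. None of the matrix theorems listed above is needed, and the case $r=1$ takes one sentence.

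\subsubsection{Consequences for the rank bound and for estimation}
Three further results are not needed for the proof. The technical condition, which was checked numerically in~\cite{LS}, holds generically whenever $r<\sqrt{L}$ (Proposition~\ref{prop:generic}). For infinitely many $L$, identifiability fails on an open set at the very next rank (Proposition~\ref{prop:sharp}). Finally, Section~\ref{sec:recovery} turns the two lemmas into a consistent estimator that needs neither the rank nor a semidefinite program (Theorem~\ref{thm:consistency}).

\section{Invariant moments and identifiability of $\Sigma_x$} \label{sec:ident}
In this section $\sigma=0$; noise is treated in Section~\ref{sec:recovery}. The power spectrum and the trispectrum are
\begin{equation}
P_y[k]=\E|\hat{y}[k]|^2,\qquad
T_y[k_1,k_2,k_3]=\E\Big[\hat{y}[k_1]\,\overline{\hat{y}[k_2]}\,\hat{y}[k_3]\,\overline{\hat{y}[k_1-k_2+k_3]}\Big]. \label{eq:moments}
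\end{equation}
Let $\mathcal{T}(X)$ be the trispectrum obtained by replacing $\hat{y}$ with $\xi\sim\CN(0,X)$. The factors $f_s[k]$ cancel in~\eqref{eq:moments}, so $T_y=\mathcal{T}(\Sx)$. We use Wick's formula
\begin{equation}
\E\Big[\xi[k_1]\,\overline{\xi[k_2]}\,\xi[k_3]\,\overline{\xi[k_4]}\Big]=X[k_1,k_2]X[k_3,k_4]+X[k_1,k_4]X[k_3,k_2], \label{eq:wick}
\end{equation}
which is a direct check for $X=I_L$ and extends to $\xi=X^{1/2}g$ by multilinearity. It gives
\begin{equation}
\mathcal{T}(X)[k,k+m,k+m+n]=X[k,k+m]\,\overline{X[k+n,k+n+m]}+X[k,k+n]\,\overline{X[k+m,k+m+n]}. \label{eq:T}
\end{equation}

We next state the hypothesis of~\cite{LS}. For $\beta\in\C^L$ let $\Circ\{\beta\}[k,\ell]=\beta[\ell-k]$, and define
\[
H_{i,j}(X)[k,\ell]=X[k,\ell]\,\overline{X[k-i,\ell-j]},\qquad
M_i(\beta)=H_{i,i+1}(\Sx)\odot\Circ\{\beta\}.
\]
Expanding $\Sx$ in its eigenvectors, we have
\begin{equation}
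H_{i,i}(\Sx)=\sum_{p,q=1}^r\lambda_p\lambda_q\,w^{(i)}_{pq}\big(w^{(i)}_{pq}\big)^*,\qquad w^{(i)}_{pq}[k]=\hat{v}_p[k]\,\overline{\hat{v}_q[k-i]}. \label{eq:Hii}
\end{equation}
Thus $H_{i,i}(\Sx)$ is PSD, and its range $U_i$ is the span of the $r^2$ vectors $w^{(i)}_{pq}$. Let $\Pi_i$ be the orthogonal projection onto $U_i$. For $r<\sqrt{L}$, let the columns of $V^{(i)}\in\C^{L\times r^2}$ be any $r^2$ leading orthonormal eigenvectors of $H_{i,i}(\Sx)$. Their span contains $U_i$.

\begin{cond}\label{cond}
The solutions $(\beta,B_0,\ldots,B_{L-1})$, with $\beta\in\C^L$ and $B_i\in\C^{r^2\times r^2}$, of the linear system
\begin{equation}
M_i(\beta)=V^{(i)}B_i\big(V^{(i+1)}\big)^*,\qquad i\in\Z_L, \label{eq:system}
\end{equation}
form a space of dimension at most one.
\end{cond}

This is Condition~10 of~\cite{LS}, which asks that the $L^3\times(L+r^4L)$ coefficient matrix of~\eqref{eq:system} have a positive second-smallest singular value. (There the system may also be built after multiplying each cyclic diagonal of $\Sx$ by a phase. This only rescales the unknowns $\beta[m]$.)

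The proof consists of two independent lemmas. The first is the part of~\cite[Lemma~2]{LS} that we need.

\begin{lem}[One phase per diagonal]\label{lem:phases}
Suppose that $\Sx$ has no zero entry. If $X$ is PSD and $\mathcal{T}(X)=\mathcal{T}(\Sx)$, then $X=\Sx\odot\Circ\{c\}$, where $c[0]=1$ and $|c[m]|=1$ for all $m$.
\end{lem}
\begin{proof}
Let $q_m[k]=X[k,k+m]/\Sx[k,k+m]$, and write $m\sim n$ if $q_m[k]\,\overline{q_m[k+n]}=1$ for all $k$. Then $m\sim n$ says that the first term in~\eqref{eq:T} is the same for $X$ and $\Sx$, and $n\sim m$ says this of the second term. The sums agree, so the relation is symmetric. The two terms coincide when $m=n$, so it is reflexive.

From $0\sim0$ and $q_0\geq0$ we get $q_0\equiv1$. Hence $0\sim m$, and so $m\sim0$, which means $|q_m|\equiv1$. Now $1\sim1$ says that $q_1$ is constant. Hence $1\sim m$, and so $m\sim1$, which says that $q_m$ is a constant $c[m]$.
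\end{proof}

The second lemma exploits the fact that a PSD matrix is the covariance of a random vector.

\begin{lem}[The trispectrum confines the stride products]\label{lem:subspaces}
If $X$ is PSD and $\mathcal{T}(X)=\mathcal{T}(\Sx)$, then $H_{i,j}(X)=\Pi_iH_{i,j}(X)\Pi_j$ for all $i,j$.
\end{lem}
\begin{proof}
Take $\xi\sim\CN(0,X)$ and let $z_i(\xi)[k]=\xi[k]\,\overline{\xi[k-i]}$. For the true signal, $z_i(\hat{x})=\sum_{p,q}a_p\overline{a_q}\,w^{(i)}_{pq}$ lies in $U_i$. The $(k,\ell)$ entry of $\E[z_i(\xi)z_i(\xi)^*]$ is $\mathcal{T}(X)[k,k-i,\ell-i]$, so this matrix is the same for $\xi$ and $\hat{x}$. Therefore
\[
\E\|(I_L-\Pi_i)z_i(\xi)\|^2=\E\|(I_L-\Pi_i)z_i(\hat{x})\|^2=0,
\]
that is, $z_i(\xi)=\Pi_iz_i(\xi)$ almost surely. By~\eqref{eq:wick} with indices $(k,k-i,\ell-j,\ell)$, the cross-covariance matrix of $z_i(\xi)$ and $z_j(\xi)$ is $H_{i,j}(X)$. Hence $H_{i,j}(X)=\Cov\big(\Pi_iz_i(\xi),\Pi_jz_j(\xi)\big)=\Pi_iH_{i,j}(X)\Pi_j$.
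\end{proof}

We can now prove the main theorem of~\cite{LS}.

\begin{thm}[Low-rank recovery]\label{thm:main}
Suppose that $\Sx$ has no zero entry, and that either $r=1$, or $1<r<\sqrt{L}$ and Condition~\ref{cond} holds. Then every Hermitian PSD matrix $X$ with $\mathcal{T}(X)=T_y$ belongs to $\Omega(\Sx)$. In particular, $P_y$ and $T_y$ determine $\Omega(\Sx)$.
\end{thm}
\begin{proof}
Consider the linear equations in $\beta\in\C^L$
\begin{equation}
M_i(\beta)=\Pi_iM_i(\beta)\Pi_{i+1},\qquad i\in\Z_L. \label{eq:reduced}
\end{equation}
Their solution space has dimension at most one. For $r>1$, this is because every solution extends to a solution of~\eqref{eq:system}, with $B_i=(V^{(i)})^*M_i(\beta)V^{(i+1)}$. For $r=1$, it is because $\beta\mapsto M_0(\beta)$ is injective and~\eqref{eq:reduced} makes $M_0(\beta)$ a multiple of $w^{(0)}_{11}(w^{(1)}_{11})^*$. Lemma~\ref{lem:subspaces}, applied to $\Sx$ itself, shows that the all-ones vector is a solution. So the solutions of~\eqref{eq:reduced} are exactly the constant vectors.

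By Lemma~\ref{lem:phases}, $X=\Sx\odot\Circ\{c\}$, and therefore
\[
H_{i,i+1}(X)=M_i(\beta),\qquad \beta[m]=c[m]\,\overline{c[m-1]}.
\]
By Lemma~\ref{lem:subspaces}, this $\beta$ solves~\eqref{eq:reduced}, so all its entries equal one number $\zeta$. Thus $c[m]=\zeta^m$ and $\zeta^L=c[0]=1$. Writing $\zeta=e^{\imath2\pi s/L}$, we obtain $X=\Sx\odot f_sf_s^*$.
\end{proof}

The rest of this section concerns the hypotheses. Condition~\ref{cond} cannot simply be deleted. For $L\geq5$, take $\Sx=2f_0f_0^*+f_1f_1^*$ and its complex conjugate $X=2f_0f_0^*+f_{-1}f_{-1}^*$. These are circulant matrices whose entries have the same nonzero moduli, so by~\eqref{eq:T} their moments~\eqref{eq:moments} agree. Yet $X$ is not of the form $2f_sf_s^*+f_{s+1}f_{s+1}^*$. This is the familiar reflection ambiguity of phase retrieval. Such examples are exceptional, as the next proposition shows.

\begin{prop}[The condition is generic]\label{prop:generic}
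Let $1\leq r<\sqrt{L}$. For all $A\in\C^{L\times r}$ outside the zero set of a nonzero polynomial in $\operatorname{Re}A$ and $\operatorname{Im}A$, the matrix $\Sx=AA^*$ has rank $r$, has no zero entry, and satisfies Condition~\ref{cond}.
\end{prop}

The proof is given in Appendix~\ref{app:generic}. In the other direction, it is shown in~\cite{LS} that recovery fails for $r=L$, and the location of the transition is left open. The following proposition, proved in Appendix~\ref{app:sharp}, locates it for infinitely many $L$, in the sense of generic identifiability among all PSD matrices.

\begin{prop}[The bound is sharp]\label{prop:sharp}
Let $q$ be a prime power, $L=q^2+q+1$, and $r=q+1=\lceil\sqrt{L}\rceil$. For all $A$ in a nonempty open subset of $\C^{L\times r}$, the matrix $AA^*$ has rank $r$, has no zero entry, and has the same power spectrum and trispectrum as some positive definite matrix.
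\end{prop}

\section{Recovering the covariance matrix $\Sigma_x$} \label{sec:recovery}
We now allow any $\sigma\geq0$. Given $N$ observations, let $\widetilde{P}_y$ and $\widetilde{T}_y$ be the sample averages corresponding to~\eqref{eq:moments}. We keep the two-step plan of~\cite{LS}, with one step for each lemma. If a division by zero occurs below, the output is defined to be zero.

\subsection{Step 1: Recovering the diagonals up to phases}
Write $t[k,m,n]=\widetilde{T}_y[k,k+m,k+m+n]$. Set $e_0[k]=\widetilde{P}_y[k]-\sigma^2$, and $e_m[0]=\big|t[0,m,0]-\widetilde{P}_y[0]\widetilde{P}_y[m]\big|^{1/2}$ for $m\neq0$. Compute first $e_1$ and then $e_2,\ldots,e_{L-1}$ from
\begin{equation}
\overline{e_1[k+1]}=\frac{t[k,1,1]}{2e_1[k]},\qquad
\overline{e_m[k+1]}=\frac{t[k,m,1]-e_1[k]\,\overline{e_1[k+m]}}{e_m[k]},\qquad k=0,\ldots,L-2, \label{eq:march}
\end{equation}
and let $\widetilde{C}[k,k+m]=e_m[k]$. These are the recursions of~\cite[Appendix~B]{LS}, used here as an estimator in the manner of frequency marching~\cite{BBMZS,ALS}.

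\subsection{Step 2: Resolving the phases}
Let $\widetilde{\Pi}_i$ project onto the eigenvectors of the Hermitian part of $H_{i,i}(\widetilde{C})$ whose eigenvalues exceed $N^{-1/4}$. Put $\widetilde{M}_i(b)=H_{i,i+1}(\widetilde{C})\odot\Circ\{b\}$, and find a unit vector $b\in\C^L$ minimizing
\begin{equation}
\sum_{i\in\Z_L}\big\|\widetilde{M}_i(b)-\widetilde{\Pi}_i\widetilde{M}_i(b)\widetilde{\Pi}_{i+1}\big\|_F^2. \label{eq:form}
\end{equation}
This is an eigenvector problem for an $L\times L$ Hermitian matrix. Divide $b$ by an $L$'th root of the product of its entries, set $c[0]=1$ and $c[m]=b[1]\cdots b[m]$, and output $\widetilde{\Sigma}=\widetilde{C}\odot\Circ\{c\}$. The estimate of $\Sigma_x$ is $F^*\widetilde{\Sigma}F$. Both steps take time polynomial in $N$ and $L$, and neither uses $r$.

\begin{thm}[Consistency]\label{thm:consistency}
Under the hypotheses of Theorem~\ref{thm:main}, almost surely as $N\to\infty$,
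\[
\min_{X\in\Omega(\Sx)}\|\widetilde{\Sigma}-X\|_F=O\Big(\sqrt{(\log\log N)/N}\Big),
\]
where the implied constant depends on the parameters of the model.
\end{thm}

The proof is given in Appendix~\ref{app:consistency}. Unlike~\cite[Theorem~13]{LS}, the statement does not require $H_{i,i}(\Sx)$ to have $r^2$ distinct nonzero eigenvalues.

\section{Summary and discussion}
The trispectrum fixes each cyclic diagonal of the covariance up to a phase, and it fixes the subspaces that contain the stride products. The second fact puts linear constraints on the phases left free by the first. Below rank $\sqrt{L}$, these constraints generically leave only the cyclic shifts.

Several questions remain. The competing matrix in Proposition~\ref{prop:sharp} has full rank, so larger ranks may be identifiable when $r$ is known in advance. Like the theory in~\cite{LS}, our results concern complex signals; for real signals Wick's formula has a third term, and the proof of Lemma~\ref{lem:phases} does not apply as written. Last, we have not tested the estimator numerically. The recursions~\eqref{eq:march} use only $O(L^2)$ entries of the trispectrum, and the convex program of~\cite{LS} may well be more accurate for moderate $N$.

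\begin{appendices}

\section{Proof of Proposition~\ref{prop:generic}} \label{app:generic}
Let $u_k^*$ be the $k$'th row of $A$, so that $\Sx[k,\ell]=u_k^*u_\ell$. Then $H_{0,0}(\Sx)[k,\ell]=|u_k^*u_\ell|^2$ is the Gram matrix of $E_k=u_ku_k^*$ in the real space of Hermitian $r\times r$ matrices, whose dimension is $r^2\leq L-1$. Let $\Delta(A)$ be the determinant of $E_1,\ldots,E_{r^2}$ in a fixed basis of this space. It is a nonzero polynomial, since the matrices $uu^*$ span the space.

Suppose that $\Delta(A)\neq0$. Then $A$ has rank $r$ and $H_{0,0}(\Sx)$ has rank $r^2$, so the columns of $V^{(0)}$ span exactly $U_0$. There is a unique real vector $h$ supported on $\{0,\ldots,r^2\}$ with $h[0]=1$ and $\sum_kh[k]E_k=0$. It satisfies $h^TH_{0,0}(\Sx)=0$, and hence $h^TV^{(0)}=0$. Multiplying the equation $i=0$ of~\eqref{eq:system} by $h^T$ gives
\begin{equation}
\sum_kh[k]\,\Sx[k,\ell]\,\overline{\Sx[k,\ell-1]}\,\beta[\ell-k]=0,\qquad \ell\in\Z_L. \label{eq:small}
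\end{equation}
Write this as $J(A)\beta=0$. By Cramer's rule, the entries of $\Delta(A)J(A)$ are polynomials. In~\eqref{eq:system} the vector $\beta$ determines every $B_i$, so Condition~\ref{cond} holds whenever $J(A)$ has rank at least $L-1$.

We exhibit one such $A$. Choose $u_1,\ldots,u_{L-1}$ with $\Delta\neq0$ and all inner products nonzero, which only requires avoiding the zeros of finitely many nonzero polynomials. Set $u_0=u_1$. Then $h=(1,-1,0,\ldots,0)$, and~\eqref{eq:small} reads
\[
\Sx[0,\ell]\,\overline{\Sx[0,\ell-1]}\,\big(\beta[\ell]-\beta[\ell-1]\big)=0,\qquad \ell\in\Z_L,
\]
a system of rank $L-1$. Hence some minor $\mu$ of $\Delta J$ of order $L-1$ is a nonzero polynomial. The polynomial $\Delta\cdot\mu\cdot\prod_{k,\ell}u_k^*u_\ell$ has the required property. \qed

\section{Proof of Proposition~\ref{prop:sharp}} \label{app:sharp}
By Singer's theorem~\cite{Singer}, there is a set $D\subset\Z_L$ of size $q+1$ such that every nonzero residue is a difference of two elements of $D$ in exactly one way. Let $A_0$ have columns $f_s$, $s\in D$. It has rank $r$, and $A_0A_0^*=\Circ\{g\}$ with $g[m]=\sum_{s\in D}e^{\imath2\pi sm/L}$. For $m\neq0$, the classical computation for difference sets gives
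\[
|g[m]|^2=(q+1)+\sum_{n=1}^{L-1}e^{\imath2\pi nm/L}=q.
\]
Put $c[m]=\overline{g[m]}/|g[m]|$. The matrix $\Circ\{c\}$ is Hermitian with unit diagonal, and
\[
A_0A_0^*\odot\Circ\{c\}=(q+1-\sqrt{q})\,I_L+\sqrt{q}\,f_0f_0^*
\]
is positive definite. For all $A$ near $A_0$, the matrix $AA^*$ still has rank $r$ and no zero entry, and $X=AA^*\odot\Circ\{c\}$ is still positive definite. It has the same diagonal as $AA^*$, and the same trispectrum because the phases $c[m]$ cancel in~\eqref{eq:T}. \qed

\section{Proof of Theorem~\ref{thm:consistency}} \label{app:consistency}
First run the procedure on the exact moments, with the exact projections $\Pi_i$. The law of $\eta$ is shift-invariant, so $P_y$ and $T_y$ are the moments of $\CN(0,\Sx+\sigma^2I_L)$. Let $\gamma[m]=|\Sx[0,m]|/\Sx[0,m]$. By~\eqref{eq:T} with $n=0$, we have $e_m[0]=|\Sx[0,m]|$. By~\eqref{eq:T} with $n=1$ and induction on $k$, we have $e_m[k]=\gamma[m]\Sx[k,k+m]$. So Step~1 returns $C=\Sx\odot\Circ\{\gamma\}$, and
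\[
H_{i,i}(C)=H_{i,i}(\Sx),\qquad H_{i,i+1}(C)\odot\Circ\{b\}=M_i(\beta),\qquad \beta[m]=b[m]\,\gamma[m]\,\overline{\gamma[m-1]}.
\]
The solutions of~\eqref{eq:reduced} are the constants, so~\eqref{eq:form} vanishes exactly on the line $b[m]=\zeta\,\overline{\gamma[m]}\,\gamma[m-1]$, $\zeta\in\C$. The normalization of $b$ forces $\zeta^L=1$. Then $c[m]=\zeta^m\overline{\gamma[m]}$, and the output lies in $\Omega(\Sx)$.

Now let $\epsilon_N=\sqrt{(\log\log N)/N}$. The sample moments are averages of i.i.d.\ variables of finite variance, so by the law of the iterated logarithm~\cite{HW} their errors are almost surely $O(\epsilon_N)$. Step~1 is Lipschitz near the exact moments, because its radicands and denominators are nonzero there. Hence $\widetilde{C}=C+O(\epsilon_N)$.

We use two standard facts about Hermitian matrices: the ordered eigenvalues are Lipschitz functions of the matrix, and the projection associated with an isolated group of eigenvalues is locally Lipschitz~\cite{DK}. Since $\epsilon_N=o(N^{-1/4})$ and $N^{-1/4}\to0$, the threshold eventually keeps exactly $\dim U_i$ eigenvalues, and $\widetilde{\Pi}_i=\Pi_i+O(\epsilon_N)$. The matrix of the form~\eqref{eq:form} is therefore within $O(\epsilon_N)$ of its exact counterpart, whose smallest eigenvalue is simple. So, up to a phase, $b$ is within $O(\epsilon_N)$ of a fixed exact minimizer. The set of $L$ possible normalizations of $b$ does not depend on this phase, and each is Lipschitz near that minimizer, which has no zero entry. The output is a polynomial in the normalized vector and $\widetilde{C}$, and the claim follows. \qed

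\end{appendices}

\begin{thebibliography}{9}

\bibitem{ALS}
Y.~Aizenbud, B.~Landa, and Y.~Shkolnisky.
Rank-one multi-reference factor analysis.
arXiv:1905.12442, 2019.

\bibitem{BBMZS}
T.~Bendory, N.~Boumal, C.~Ma, Z.~Zhao, and A.~Singer.
Bispectrum inversion with application to multireference alignment.
\emph{IEEE Transactions on Signal Processing}, 66(4):1037--1050, 2018.

\bibitem{DK}
C.~Davis and W.~M. Kahan.
The rotation of eigenvectors by a perturbation. III.
\emph{SIAM Journal on Numerical Analysis}, 7(1):1--46, 1970.

\bibitem{HW}
P.~Hartman and A.~Wintner.
On the law of the iterated logarithm.
\emph{American Journal of Mathematics}, 63(1):169--176, 1941.

\bibitem{LS}
B.~Landa and Y.~Shkolnisky.
Multi-reference factor analysis: low-rank covariance estimation under unknown translations.
arXiv:1906.00211, 2019. Published in \emph{Information and Inference}.

\bibitem{PWBRS}
A.~Perry, J.~Weed, A.~S. Bandeira, P.~Rigollet, and A.~Singer.
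The sample complexity of multi-reference alignment.
arXiv:1707.00943, 2017.

\bibitem{Singer}
J.~Singer.
A theorem in finite projective geometry and some applications to number theory.
\emph{Transactions of the American Mathematical Society}, 43:377--385, 1938.

\bibitem{VMS}
R.~Vidal, Y.~Ma, and S.~Sastry.
Generalized principal component analysis (GPCA).
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 27(12):1945--1959, 2005.

\end{thebibliography}

\end{document}
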